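\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{ntn}[Thm]{Notation}
\newtheorem{exa}[Thm]{Example}
\newtheorem{qst}[Thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\fr}{*_{\mathrm{r}}}
\newcommand{\bigfr}{\mathop{\mbox{\Large$*$}_{\mathrm{r}}}\displaylimits}
\newcommand{\up}{\mathrm{up}}
\newcommand{\low}{\mathrm{low}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\id}{id}
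\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Absorption without classification]{Absorption by infinite reduced
free products without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L09}

\begin{document}

\begin{abstract}
Let $D$ be an infinite reduced free product of separable unital
C*-algebras, taken with respect to faithful tracial states which are not
too concentrated on atoms. Hirshberg and Phillips showed that
$A \fr D \cong D$ whenever $A$ is a direct limit of one dimensional NCCW
complexes with the unital K-theory of~$\C$, carrying any faithful tracial
state. We give a short proof which uses no classification theorem. It
needs little about free products beyond stable rank one and strict
comparison.

We also give a direct proof of their second theorem, in which $A = C(X)$
for a contractible compact metric space~$X$, and remove its exactness
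hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{S_Intro}

We give elementary proofs of the two isomorphism theorems of Hirshberg
and Phillips~\cite{HP}. These theorems say that adding a suitable
K-theoretically trivial free factor to an infinite reduced free product
does not change its isomorphism class. A typical consequence is
\[
C([0,1])^{\fr \infty} \cong \Zh^{\fr \infty},
\]
in which $[0,1]$ carries Lebesgue measure and $\Zh$ is the Jiang-Su
algebra. The model for such results is a theorem of Dykema and
R\u{a}dulescu \cite[Theorem~1.5]{DR} on the absorption of
$L(F_{\infty})$ by infinite free products of $\mathrm{II}_1$ factors.

Let $A, C_1, C_2, \ldots$ be separable unital C*-algebras with faithful
tracial states $\rho, \sigma_1, \sigma_2, \ldots$, and suppose that the
$\sigma_n$ satisfy the atom condition~(\ref{Eq_At}) below. We obtain a
trace preserving isomorphism of reduced free products~\cite{Av}
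\[
A \fr \bigfr_{n=1}^{\infty} C_n \cong \bigfr_{n=1}^{\infty} C_n
\]
in each of the following cases.
\begin{enumerate}
\item\label{I_One}
$A$ is a direct limit of one dimensional NCCW complexes,
$K_0(A) = \Z \cdot [1_A]$, and $K_1(A) = 0$.
\item\label{I_Two}
$A = C(X)$ with $X$ compact, metric, and contractible, and for every $n$
the groups $(\sigma_k)_*(K_0(C_k))$, for $k > n$, generate a dense
subgroup of~$\R$.
\end{enumerate}
Case~(\ref{I_One}) is \cite[Theorem~3.1]{HP}. Case~(\ref{I_Two}) contains
\cite[Theorem~3.2]{HP}, in which the $C_n$ are also assumed exact.

The earlier proofs all go through the classification of homomorphisms.
In~\cite{HP}, the algebra $A$ is embedded in $\Zh$ by the existence
theorem of~\cite{CGSTW}. The uniqueness theorem of Robert~\cite{RbN} or of
Matui~\cite{Mt} is then applied, after computing the K-theory of a reduced
free product and checking that it is exact, and a two sided approximate
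intertwining gives the isomorphism. Curda, Hua, and Slutsky
\cite[Theorem~5.3]{CHS} dispense with NCCW complexes by combining this
argument with \cite{CGSTW} and Szab\'o's KK-uniqueness theorem~\cite{Sz}.
Elliott, Li, and Niu~\cite{ELN} classify a large family of reduced free
products of nuclear algebras. They use a one sided intertwining, in the
form given by Shlyakhtenko \cite[Proposition~1.2]{Sh}, together with a
classification of embeddings which again rests on \cite{CGSTW}
and~\cite{Sz}. These two papers allow more general algebras $A$ than we
do.

We use no existence or uniqueness theorem, no computation of the K-theory
or the Cuntz semigroup of a free product, and no embedding of, or in,
$\Zh$. Besides standard facts about stable rank one and K-theory, we quote
two results, both also used in~\cite{HP}. One gives stable rank one and
strict comparison for infinite free products~\cite{RbS}, and the other
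describes the atoms of a free convolution~\cite{BV}.

The method is as follows. Let $T$ be a tail of the infinite free product.
It is enough to conjugate each finite subset of $A$ approximately into $T$
by a unitary of $A \fr T$. In case~(\ref{I_One}), we may suppose that the
finite set comes from a complex with short edges. Since $K_1(A) = 0$, the
coordinate function on each edge can be perturbed, after adding matrix
coordinates, to a projection. This exhibits the finite set, approximately,
as the upper left corner of a representation of a finite dimensional
algebra. The complementary corner is described by one positive element for
each edge, and comparison lets us replace these by elements of matrix
algebras over~$T$. Finally, if one corner of such a representation lies
over $T$, then stable rank one lets us conjugate the other corner
approximately into~$T$.

The first reduction, Lemma~\ref{L_Int}, is not new. Its key idea, that of
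extending an inner automorphism by the identity on a free complement, is
from~\cite{HP}, and the limiting argument is an easy case of
\cite[Proposition~1.2]{Sh}; compare \cite[Proposition~2.3.5]{RrB}.
Lemma~\ref{L_Tail} follows the proof of \cite[Lemma~2.6]{HP}. What we add
is the dilation argument just described. Its use of stable rank one is in
the spirit of \cite{CE} and~\cite{RbN}, and stable approximation by
homomorphisms with finite dimensional range is a familiar theme; see
\cite{Dd} and, for NCCW complexes, \cite{AELZ}. In case~(\ref{I_Two}) we
adapt the known technique of shifting along a homotopy and absorbing a
small corner, as in \cite{Dd} and~\cite{GL}.

Section~\ref{S_Prelim} contains the reduction and the background we need.
The theorems are proved in Section~\ref{S_Main}. Section~\ref{S_Open} has
an example and a question.

\begin{ntn}
Reduced free products are amalgamated over~$\C$, and $\tau$ denotes the
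free product trace, which is faithful. We set
\[
D = \bigfr_{k=1}^{\infty} C_k, \qquad
D_n = \bigfr_{k=1}^{n} C_k, \qquad
T_n = \bigfr_{k=n+1}^{\infty} C_k .
\]
Traces are extended to matrices without normalization. For positive $a$
and $b$, we set $d(a) = \lim_{k} \tau(a^{1/k})$ and write $a \precsim b$
for Cuntz subequivalence. \emph{Strict comparison} means that
$d(a) < d(b)$ implies $a \precsim b$, in all matrix algebras. For a
$(1+m) \times (1+m)$ matrix $z$, we write $z_{\up}$ for its upper left
entry and $z_{\low}$ for its lower right $m \times m$ block. Direct limits
are indexed by~$\N$.
\end{ntn}

\section{Preliminaries}\label{S_Prelim}

\begin{Def}
Let $A$ and $T$ be C*-subalgebras of a unital C*-algebra~$B$. We say that
$A$ \emph{can be moved into $T$ in $B$} if for every finite set
$\cF \subset A$ and every $\ep > 0$ there is a unitary $u \in B$ such that
$\dist(u a u^*, T) < \ep$ for all $a \in \cF$.
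\end{Def}

\begin{Lemma}\label{L_Int}
Let $A, C_1, C_2, \ldots$ be separable unital C*-algebras with faithful
tracial states. Suppose that, for every $n$, the algebra $A$ can be moved
into $T_n$ in $A \fr T_n$. Then there is a trace preserving isomorphism
$D \to A \fr D$.
\end{Lemma}

\begin{proof}
We claim that, given a finite set $\cG \subset A \fr D$, $\ep > 0$, and
$m \in \N$, there is a trace preserving automorphism $\alpha$ of $A \fr D$
which fixes $D_m$ pointwise and satisfies $\dist(\alpha(g), D) < \ep$ for
$g \in \cG$. By density, we may assume that the elements of $\cG$ are
noncommutative polynomials in a finite set $\cF \subset A$ with
coefficients in $D_n$, for some $n \geq m$. Any unitary $u \in A \fr T_n$
gives a trace preserving automorphism $\alpha = \Ad(u) \fr \id_{D_n}$ of
$(A \fr T_n) \fr D_n = A \fr D$. This automorphism proves the claim once
$u \cF u^*$ is close enough to~$T_n$.

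Let $b_1, b_2, \ldots$ be dense in $A \fr D$. Put $\gamma_0 = \id$ and
$n_0 = 1$. Given $\gamma_{k-1}$ and $n_{k-1}$, apply the claim to
$\gamma_{k-1}^{-1}(\{b_1, \ldots, b_k\})$, $1/k$, and $n_{k-1}$, and set
$\gamma_k = \gamma_{k-1} \circ \alpha^{-1}$. Then choose $n_k > n_{k-1}$
such that
\[
\dist\bigl(b_i, \gamma_k(D_{n_k})\bigr) < 1/k
\qquad (i = 1, \ldots, k).
\]
For $l \geq k$, the maps $\gamma_l$ and $\gamma_k$ agree on $D_{n_k}$. So
these restrictions define an isometric trace preserving homomorphism
$D \to A \fr D$. Its range is dense, so it is onto.
\end{proof}

For a probability measure $\mu$ on $\R$, set
$\operatorname{m}(\mu) = \sup_t \mu(\{t\})$. As in
\cite[Definition~2.5]{HP}, we let $\At(C, \sigma)$ be the infimum of
$\operatorname{m}(\mu)$ over the distributions $\mu$, with respect to
$\sigma$, of the selfadjoint elements of~$C$. The atom condition is
\begin{equation}\label{Eq_At}
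\sum_{n=1}^{\infty} \bigl(1 - \At(C_n, \sigma_n)\bigr) = \infty .
\end{equation}

\begin{Def}\label{D_Reg}
A \emph{regular pair} is a unital inclusion $T \subset B$ of separable
C*-algebras, with a faithful tracial state $\tau$ on $B$, such that $T$
and $B$ have stable rank one and strict comparison with respect to $\tau$,
and $T$ contains a selfadjoint element $s$ whose distribution is Lebesgue
measure on $[0,1]$. We fix such an element and set
$S = C^*(1, s) \cong C([0,1])$.
\end{Def}

\begin{Lemma}\label{L_Tail}
Assume~(\ref{Eq_At}). Then $T_n \subset A \fr T_n$ is a regular pair for
every $n$ and every separable unital $A$ with a faithful tracial state.
\end{Lemma}

\begin{proof}
Choose selfadjoint elements $a_k \in C_k$ whose distributions $\mu_k$
satisfy $\sum_k (1 - \operatorname{m}(\mu_k)) = \infty$. Divide
$\{n+1, n+2, \ldots\}$ into finite blocks, over each of which the sum is
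at least~$1$. By \cite[Theorem~7.4]{BV}, free additive convolution
satisfies
\[
\operatorname{m}(\mu \boxplus \nu)
 \leq \max\bigl(0, \, \operatorname{m}(\mu) + \operatorname{m}(\nu) - 1\bigr).
\]
So the sum $b$ of the $a_k$ over a block has a continuous distribution
function~$G$. Then $s = G(b)$ is uniformly distributed on $[0,1]$, and
$e^{2 \pi i s}$ is a unitary of trace zero. Thus both $T_n$ and
$A \fr T_n$ are reduced free products, with respect to faithful tracial
states, in which infinitely many factors contain a unitary of trace zero.
Every such free product has stable rank one and strict comparison with
respect to $\tau$, by \cite[Theorems~2.8 and~3.1]{RbS}.
\end{proof}

We will use three standard facts. In the last two, $B$ is a unital
C*-algebra of stable rank one~\cite{Rf}.
\begin{enumerate}
\item[(S1)]
If $a \precsim b$ and $\delta > 0$, then $(a - \delta)_+ = r^* b r$ for
some~$r$ \cite[Proposition~2.4]{Rr}. In particular, a projection
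$p \precsim b$ is equivalent to a projection in the hereditary subalgebra
generated by~$b$.
\item[(S2)]
Hereditary subalgebras $J \subset M_n(B)$ and their unitizations have
stable rank one, hence cancellation of projections. So for every partial
isometry $v \in J$ there is a unitary $w \in 1 + J$ with $w v^* v = v$.
Also, unital homomorphisms from a finite dimensional algebra to $M_n(B)$
which agree on $K_0$ are unitarily equivalent.
\item[(S3)]
If $x, y \in M_{l,k}(B)$ and $x^* x = y^* y$, then there are unitaries
$u_{\nu} \in M_l(B)$ with $u_{\nu} x \to y$.
\end{enumerate}
To see (S3), let $x = v|x|$ be the polar decomposition. Then $z = y v^*$
is in $M_l(B)$, and $|z| v = x$ and $z v = y$. Take for $u_{\nu}$ the
unitary parts of invertible elements converging to~$z$.

A one dimensional NCCW complex is an algebra
\begin{equation}\label{Eq_NCCW}
L = \bigl\{ (x, f) \in E \oplus C([0,1], F) \colon
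  f(0) = \beta_0(x), \ f(1) = \beta_1(x) \bigr\},
\end{equation}
with $E$ and $F$ finite dimensional and $\beta_0, \beta_1 \colon E \to F$
homomorphisms. Adjoining a unit to $L$ gives a complex for which $\beta_0$
and $\beta_1$ are unital. Cutting $[0,1]$ into $k$ equal pieces presents
the same algebra with $E \oplus F^{k-1}$ and $F^k$ in place of $E$
and~$F$. In this way, the functions $f$ coming from a given finite subset
of $L$ can be made to have arbitrarily small oscillation.

\section{The main theorems}\label{S_Main}

In both theorems, $(C_n, \sigma_n)_{n \in \N}$ is a sequence of separable
unital C*-algebras with faithful tracial states which
satisfies~(\ref{Eq_At}), and $D$ is its reduced free product.

\begin{Thm}\label{T_Main}
Let $A$ be a unital direct limit of one dimensional NCCW complexes, with
$K_0(A) = \Z \cdot [1_A]$ and $K_1(A) = 0$, and give $A$ any faithful
tracial state. Then there is a trace preserving isomorphism
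$A \fr D \cong D$.
\end{Thm}

\begin{Thm}\label{T_Contr}
Suppose that, for every $n$, the groups $(\sigma_k)_*(K_0(C_k))$ with
$k > n$ generate a dense subgroup of~$\R$. Let $X$ be a contractible
compact metric space, and give $C(X)$ any faithful tracial state. Then
there is a trace preserving isomorphism $C(X) \fr D \cong D$.
\end{Thm}

In \cite[Theorem~3.2]{HP}, the density and atom conditions are imposed on
each of infinitely many disjoint subsets of~$\N$. Every tail of $\N$
contains one of these subsets, so the hypotheses there imply ours.

From now on $T \subset B$ is a regular pair, and $s$ and $S$ are as in
Definition~\ref{D_Reg}. The first lemma turns the coordinate function on
an edge into a projection. For a unital subalgebra $A \subset B$, we
regard $A^{**}$ as a subalgebra of~$B^{**}$.

\begin{Lemma}\label{L_Edge}
Let $A \subset B$ be a unital subalgebra with $K_0(A) = \Z \cdot [1]$ and
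$K_1(A) = 0$. Let $h \in A^{**}$ be a positive contraction such that
$g(h) \in A$ whenever $g \in C([0,1])$ vanishes at $0$ and~$1$. Set
$a = h - h^2$, and let $J_n$ be the hereditary subalgebra of $M_{1+n}(B)$
generated by $a \oplus 1_n$. Then for every sufficiently large $n$ there
are a projection $p \in M_{1+n}(A^{**})$ and a unitary $w \in 1 + J_n$
such that
\[
p - (h \oplus 0_n) \in J_n \cap M_{1+n}(A)
\qquad \text{and} \qquad
(w^* p w)_{\low} \in M_n(S).
\]
\end{Lemma}

\begin{proof}
Let $I$ be the hereditary subalgebra of $M_2(A)$ generated by
$a \oplus 1$. It is full, so $K_1(I) \cong K_1(A) = 0$ by~\cite{Br}. Since
$ha \in A$ and $0 \leq ha \leq a$, the algebra $I$ is an ideal in
$R = C^*(I, \, h \oplus 0, \, 1_2)$. The image $e$ of $h \oplus 0$ in
$R/I$ is a projection, and $[e]$ lifts to $K_0(R)$ because $K_1(I) = 0$.
So, for some $k$, the projection $e \oplus 1_k \oplus 0_k$ is conjugate,
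by a unitary homotopic to $1$, to the image of a projection over~$R$.
Lifting the unitary, we see that $e \oplus 1_k \oplus 0_k$ itself lifts to
a projection $p \in M_{2k+1}(R)$. With $n = 4k + 1$, we have
\[
p - (h \oplus 0 \oplus 1_{2k} \oplus 0_{2k}) \in M_{2k+1}(I)
 \subset J_n \cap M_{1+n}(A).
\]
Hence $y = p - (h \oplus 0_n)$ is in $J_n \cap M_{1+n}(A)$. For larger
$n$, add zeros to~$p$.

Set $c = p_{\low} \in M_n(A)$. We claim that there is a positive
contraction $c' \in M_n(S)$ such that, in $M_n(B)$,
\[
c' \precsim c \qquad \text{and} \qquad 1 - c' \precsim 1 - c .
\]
If some $\theta \in (0,1)$ is not in the spectrum of $c$, then
$\chi_{(\theta, 1]}(c)$ is a projection in $M_n(A)$. Its class is a
multiple of $[1]$, so by (S2) it is unitarily equivalent in $M_n(B)$ to a
scalar projection, which we take as~$c'$. Otherwise
$d(c) + d(1 - c) = n + d(c - c^2) > n$, and we can choose $\theta$ and
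$\theta'$ with
\[
n - d(1 - c) < n \theta < n \theta' < d(c).
\]
Let $g$ be $1$ on $[0, \theta]$, $0$ on $[\theta', 1]$, and linear in
between, and set $c' = g(s) 1_n$. Then $d(c') = n \theta' < d(c)$ and
$d(1 - c') = n(1 - \theta) < d(1 - c)$. Strict comparison proves the
claim.

By (S1), there are $r_0, r_1 \in M_n(B)$ with
\[
r_1^* c \, r_1 = (c' - \tfrac14)_+
\qquad \text{and} \qquad
r_0^* (1 - c) r_0 = (1 - c' - \tfrac14)_+ .
\]
The sum $b$ of these two elements is invertible in $M_n(S)$. Let
$V \in M_{1+n, n}(\C)$ be the inclusion of the last $n$ coordinates, so
that $c = V^* p V$, and define
\[
V' = \bigl( p V r_1 + (1 - p) V r_0 \bigr) b^{-1/2}.
\]
Then $V'$ is an isometry, and
$(V')^* p V' = b^{-1/2} (c' - \frac14)_+ b^{-1/2} \in M_n(S)$. Since
$pV = yV$ and $V M_n(B) V^* \subset J_n$, the partial isometry $V' V^*$ is
in~$J_n$. By (S2), there is a unitary $w \in 1 + J_n$ with $wV = V'$. Now
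$(w^* p w)_{\low} = (V')^* p V'$.
\end{proof}

The second lemma passes from one corner of a representation to the other.

\begin{Lemma}\label{L_Corner}
Let $E$ be a finite dimensional C*-algebra, and let
$\psi \colon E \to M_{1+m}(B)$ be a unital homomorphism which is unitarily
equivalent to a homomorphism $\lambda \colon E \to M_{1+m}(\C)$. Suppose
that $\psi(x)_{\low} \in M_m(S)$ for all $x \in E$. Then there are
unitaries $u_{\nu} \in B$ such that
$\dist(u_{\nu} \psi(x)_{\up} u_{\nu}^*, \, T) \to 0$ for all $x \in E$.
\end{Lemma}

\begin{proof}
We first claim that if $z \in M_{l,k}(B)$ and $b = z^* z$ is in $M_k(S)$,
then there are unitaries $v_{\nu} \in M_l(B)$ with
$\dist(v_{\nu} z, \, M_{l,k}(T)) \to 0$. We have $d(b) = d(z z^*) \leq l$.
If the spectrum of $b$ accumulates at $0$, then $d((b - \delta)_+) < l$
for all $\delta > 0$. Otherwise, the support projection of $b$ is in
$M_k(S) \cong C([0,1], M_k)$, where it is equivalent to $1_{d(b)}$. In
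either case $b \precsim 1_l$ over~$T$. So, given $\delta > 0$, (S1)
provides $y \in M_{l,k}(T)$ with $y^* y = (b - \delta)_+$. With
$g(t) = ((t - \delta)_+ / t)^{1/2}$, the element $z' = z g(b)$ satisfies
$(z')^* z' = y^* y$ and $\|z - z'\| \leq \delta^{1/2}$. The claim now
follows from~(S3).

Write $E = \bigoplus_j M_{k_j}$, with matrix units $e^{(j)}_{i,i'}$. We
may assume that $\lambda(x) = \bigoplus_j x_j \otimes 1_{l_j}$. Let $U$ be
a unitary with $\psi = U^* \lambda(\cdot) U$, and write $U = (\xi \;\; Y)$,
with $\xi$ its first column. Following the decomposition of $\lambda$,
group the rows of $Y$ into blocks $Y_{j,i} \in M_{l_j, m}(B)$, for
$1 \leq i \leq k_j$. Then
\[
Y_{j,i}^* Y_{j,i'} = Y^* \lambda\bigl(e^{(j)}_{i,i'}\bigr) Y
 = \psi\bigl(e^{(j)}_{i,i'}\bigr)_{\low} \in M_m(S).
\]
So the claim applies to $z_j = (Y_{j,1} \; \cdots \; Y_{j,k_j})$, and gives
unitaries $v_{j,\nu}$. Multiply $U$ on the left by
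$\bigoplus_j 1_{k_j} \otimes v_{j,\nu}$, which commutes with $\lambda(E)$.
We get unitaries $U_{\nu} = (\xi_{\nu} \;\; Y_{\nu})$ such that
$\psi = U_{\nu}^* \lambda(\cdot) U_{\nu}$ and
$\dist(Y_{\nu}, \, M_{1+m,m}(T)) \to 0$.

By polar decomposition, there are isometries $Y_{\nu}'$ over $T$ with
$\|Y_{\nu} - Y_{\nu}'\| \to 0$. By cancellation over $T$, we can complete
them to unitaries $(\eta_{\nu} \;\; Y_{\nu}') \in M_{1+m}(T)$. Then
$\|\xi_{\nu} \xi_{\nu}^* - \eta_{\nu} \eta_{\nu}^*\| \to 0$. So for large
$\nu$ the element $\eta_{\nu}^* \xi_{\nu} \in B$ is invertible, and its
unitary part $u_{\nu}$ satisfies
$\|\xi_{\nu} u_{\nu}^* - \eta_{\nu}\| \to 0$. Since
$\psi(x)_{\up} = \xi_{\nu}^* \lambda(x) \xi_{\nu}$ and
$\eta_{\nu}^* \lambda(x) \eta_{\nu} \in T$, the lemma follows.
\end{proof}

\begin{Prop}\label{P_NCCW}
Let $A \subset B$ be a unital subalgebra which is a direct limit of one
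dimensional NCCW complexes, with $K_0(A) = \Z \cdot [1]$ and $K_1(A) = 0$.
Then $A$ can be moved into $T$ in~$B$.
\end{Prop}

\begin{proof}
Let $\ep > 0$. By the remarks after~(\ref{Eq_NCCW}), it suffices to
consider a finite set $\ph(\cG)$, where $\ph \colon L \to A$ is a unital
homomorphism, $L$ is as in~(\ref{Eq_NCCW}) with $\beta_0$ and $\beta_1$
unital, and $f$ has oscillation less than $\ep$ for every
$(x, f) \in \cG$.

The restriction of $\ph$ to the ideal $C_0((0,1), F)$ extends to a
homomorphism $\pi \colon C([0,1], F) \to A^{**}$, with $\pi(1)$ the support
projection of the image of this ideal. The quotient of $L$ by the ideal is
$E$, so
\[
\ph(x, f) = \ph_0(x) + \pi(f)
\]
for a homomorphism $\ph_0 \colon E \to A^{**}$ with
$\ph_0(1) = 1 - \pi(1)$. Write $F = \bigoplus_j M_{r_j} \subset M_r$, with
$r = \sum_j r_j$ and matrix units $e^{(j)}_{i,i'}$. We identify $F$ with
the constant functions, and let $t$ be the coordinate function on $[0,1]$.
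Apply Lemma~\ref{L_Edge} to each $h_j = \pi(t e^{(j)}_{1,1})$, with a
common value of~$n$. Call the resulting objects $a_j$, $J^{(j)}$, $p_j$,
and~$w_j$.

Set $m = rn$, and define homomorphisms to $M_{1+m}(A^{**})$ by
\[
\Pi(f) = \pi(f) \oplus (f(0) \otimes 1_n), \qquad
\Phi_0(x) = \ph_0(x) \oplus 0_m,
\]
and $\Phi(x, f) = \Phi_0(x) + \Pi(f)$. Then $\Phi(L) \subset M_{1+m}(A)$
and $\Phi(x, f)_{\up} = \ph(x, f)$. For each $j$, identify $M_{1+n}$ with
the corner of $M_{1+m}$ given by the first coordinate and the range of
$e^{(j)}_{1,1} \otimes 1_n$. Then $q_j = \Pi(e^{(j)}_{1,1})$ is the support
projection of $a_j \oplus 1_n$, and
$\Pi(t e^{(j)}_{1,1}) = h_j \oplus 0_n$. In particular, $p_j \leq q_j$. The
formula
\[
\Theta\bigl((y_j)_j\bigr)
 = \sum_j \sum_{i=1}^{r_j}
   \Pi\bigl(e^{(j)}_{i,1}\bigr) \, y_j \, \Pi\bigl(e^{(j)}_{1,i}\bigr)
\]
defines a homomorphism on $\bigoplus_j q_j M_{1+m}(B^{**}) q_j$. Its range
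commutes with $\Pi(F)$, and it sends $(q_j)_j$ to $\Pi(1)$ and
$(h_j \oplus 0_n)_j$ to $\Pi(t)$. Define
\[
P = \Theta\bigl((p_j)_j\bigr)
\qquad \text{and} \qquad
W = 1 + \Theta\bigl((w_j - 1)_j\bigr).
\]
For all $f$, the matrix $\Pi(f)(a_j \oplus 1_n)$ has entries in~$A$. So if
$y \in J^{(j)}$, then $\Pi(f) y \Pi(f')$ has entries in $B$ for all $f$ and
$f'$, and it has entries in $A$ if $y$ does. Therefore $W$ is a unitary in
$M_{1+m}(B)$, and
\begin{equation}\label{Eq_InA}
(P - \Pi(t)) \Pi(F) \subset M_{1+m}(A).
\end{equation}

Any projection $Q \leq \Pi(1)$ which commutes with $\Pi(F)$ gives a unital
homomorphism $\psi_Q \colon E \to M_{1+m}(B^{**})$, by
\[
\psi_Q(x) = \Phi_0(x) + (\Pi(1) - Q) \Pi(\beta_0(x)) + Q \, \Pi(\beta_1(x)).
\]
For $(x, f) \in L$ we have
\begin{equation}\label{Eq_Diff}
\psi_Q(x) - \Phi(x, f)
 = (\Pi(1) - Q) \Pi(f(0) - f) + Q \, \Pi(f(1) - f).
\end{equation}
For $Q = P$ and $f = (1 - t) \beta_0(x) + t \beta_1(x)$, the right hand
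side is equal to $(P - \Pi(t)) \Pi(\beta_1(x) - \beta_0(x))$. So
$\psi_P(E) \subset M_{1+m}(A)$ by~(\ref{Eq_InA}). Since
$K_0(A) = \Z \cdot [1]$, (S2) implies that $\psi_P$ is unitarily equivalent
in $M_{1+m}(B)$ to a homomorphism with values in $M_{1+m}(\C)$.

Now take $Q = W^* P W = \Theta((w_j^* p_j w_j)_j)$. Since $W$ commutes with
$\Pi(F)$ and $\Phi_0(E)$, we have $\psi_Q = W^* \psi_P(\cdot) W$. Moreover,
\[
Q_{\low} = \bigoplus_j 1_{r_j} \otimes (w_j^* p_j w_j)_{\low} \in M_m(S),
\]
and hence
\[
\psi_Q(x)_{\low}
 = (1 - Q_{\low})(\beta_0(x) \otimes 1_n) + Q_{\low}(\beta_1(x) \otimes 1_n)
 \in M_m(S).
\]
Thus Lemma~\ref{L_Corner} applies to~$\psi_Q$. By~(\ref{Eq_Diff}), we have
$\|\psi_Q(x)_{\up} - \ph(x, f)\| \leq 2\ep$ for $(x, f) \in \cG$. So there
is a unitary $u \in B$ with $\dist(u \ph(x, f) u^*, \, T) < 3\ep$ for all
$(x, f) \in \cG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_Main}]
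By Lemma~\ref{L_Tail} and Proposition~\ref{P_NCCW}, for every $n$ the
algebra $A$ can be moved into $T_n$ in $A \fr T_n$. Apply
Lemma~\ref{L_Int}.
\end{proof}

For Theorem~\ref{T_Contr}, the dilation comes from the contraction of $X$,
and small projections make room for it inside~$B$.

\begin{Lemma}\label{L_Shift}
Let $X$ be a contractible compact metric space, let $\cF \subset C(X)$ be
finite, and let $\ep > 0$. Then there are $y_0, y_1, \ldots, y_n \in X$ and
a unitary $w \in M_{1+n}(C(X))$ such that, with
$\Delta(f) = \diag(f(y_1), \ldots, f(y_n))$,
\[
\bigl\| w (f \oplus \Delta(f)) w^* - f(y_0) \oplus \Delta(f) \bigr\|
 \leq 5\ep \qquad (f \in \cF).
\]
\end{Lemma}

\begin{proof}
Choose continuous maps $\theta_0, \ldots, \theta_m \colon X \to X$, with
$\theta_0 = \id_X$ and $\theta_m$ constant with value $y_0$, such that the
functions $f_i = f \circ \theta_i$ satisfy $\|f_i - f_{i-1}\| < \ep$ for
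$f \in \cF$. Choose points $z_1, \ldots, z_k$ and real functions
$g_1, \ldots, g_k \in C(X)$ with $\sum_l g_l^2 = 1$, such that
$|f_i - f_i(z_l)| < \ep$ on the support of $g_l$ for all $f \in \cF$, $i$,
and~$l$. Let $v$ be the column $(g_l)_l$, and set
$\Delta_i(f) = \diag(f_i(z_1), \ldots, f_i(z_k))$. Then
$(\Delta_i(f) - f_i) v$ and $v^* (\Delta_i(f) - f_i)$ have norm at
most~$\ep$.

Put $n = mk$ and $\Delta = \Delta_1 \oplus \cdots \oplus \Delta_m$. In
$C(X)^{1+n}$, let $v_0$ be the first basis vector, and for
$1 \leq i \leq m$ let $v_i$ be the copy of $v$ in the block of~$\Delta_i$.
Set $q = 1 - \sum_{i=0}^m v_i v_i^*$. Estimating each block separately, we
see that $f \oplus \Delta(f)$ is within $2\ep$ of
\[
f_0 v_0 v_0^* + \sum_{i=1}^m f_i v_i v_i^* + q (0 \oplus \Delta(f)) q ,
\]
and that $f(y_0) \oplus \Delta(f)$ is within $2\ep$ of the same expression
with $f_m$ in place of~$f_0$. The cyclic shift
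$w = q + v_0 v_m^* + \sum_{i=1}^m v_i v_{i-1}^*$ conjugates the first
expression to within $\ep$ of the second.
\end{proof}

\begin{Prop}\label{P_Contr}
Suppose that $\tau_*(K_0(T))$ is dense in~$\R$. Let $X$ be a contractible
compact metric space, with $C(X)$ a unital subalgebra of~$B$. Then $C(X)$
can be moved into $T$ in~$B$.
\end{Prop}

\begin{proof}
Two applications of strict comparison in $T$ give the following.
\begin{enumerate}
\item[($\dagger$)]
If $\gamma \in K_0(T)$, $q \in T$ is a projection, and
$0 < \tau_*(\gamma) < \tau(q)$, then $\gamma$ is the class of a projection
$p \leq q$ in~$T$.
\end{enumerate}
In particular, the traces of projections in $T$ are dense in $[0,1]$.

Given $\cF$ and $\ep$, take $y_0, \ldots, y_n$ and $w$ from
Lemma~\ref{L_Shift}. Let $\cG$ consist of $\cF$ and the entries of $w$, and
let $\delta \in (0, \ep/3)$. The measure $\mu$ on $X$ induced by $\tau$ has
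full support. Cover $X$ by finitely many small open balls whose boundaries
are null and contain none of the~$y_l$. Remove from each ball the closures
of the earlier ones, and discard empty sets. This gives disjoint nonempty
open sets $O_1, \ldots, O_N$, whose union has measure $1$ and contains the
$y_l$, and on each of which every $g \in \cG$ has oscillation less
than~$\delta$. Fix points $x_i \in O_i$.

By strict comparison in $B$ and (S1), the hereditary subalgebra of $B$
generated by $C_0(O_i)$ contains a projection $p_i$, equivalent to one in
$T$, with $\tau(p_i)$ less than but as close as we like to $\mu(O_i)$. So
we can arrange that $e = 1 - \sum_i p_i$ satisfies
$0 < n \tau(e) < \tau(p_i)$ for all~$i$. By strict comparison again, there
are orthogonal projections $e_1, \ldots, e_n$, each equivalent to $e$, with
$e_l \leq p_i$ when $y_l \in O_i$. Set
$p_i' = p_i - \sum_{y_l \in O_i} e_l$.

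The hereditary subalgebras just used are mutually orthogonal. So, for
$g \in \cG$, both $g(1 - e)$ and $(1 - e)g$ are within $\delta$ of
$\sum_i g(x_i) p_i$. It follows that $\|ge - eg\| \leq 2\delta$ and
\begin{equation}\label{Eq_Cut}
\Bigl\| g - \Bigl( ege + \sum_{l=1}^n g(y_l) e_l \Bigr)
 - \sum_{i=1}^N g(x_i) p_i' \Bigr\| \leq 3\delta < \ep .
\end{equation}
Identify the corner of $B$ cut out by $e + \sum_l e_l$ with
$M_{1+n}(eBe)$. The term in parentheses is then the compression of
$g \oplus \Delta(g)$ by $e \otimes 1_{1+n}$. This projection commutes with
$w$ to within $2(n+1)\delta$, and $w$ does not depend on~$\delta$. So, if
$\delta$ is small enough, the compression of $w$ is close to a unitary of
the corner which, for $f \in \cF$, conjugates $efe + \sum_l f(y_l) e_l$ to
within $6\ep$ of $f(y_0) e + \sum_l f(y_l) e_l$. Extend it by the identity
to a unitary $u \in B$. By~(\ref{Eq_Cut}), each $u f u^*$, for $f \in \cF$,
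is within $7\ep$ of the span of
\[
e, \ e_1, \ldots, e_n, \ p_1', \ldots, p_N' .
\]
These projections are nonzero, add up to $1$, and have classes in the image
of $K_0(T)$. Apply $(\dagger)$ successively to all but the last of them,
and take the complement for the last. We get projections in $T$ which add
up to $1$ and have the same classes in $K_0(B)$. By (S2), a further unitary
conjugates the span above into~$T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_Contr}]
The group $\tau_*(K_0(T_n))$ contains $(\sigma_k)_*(K_0(C_k))$ for all
$k > n$, so it is dense. Combine Lemma~\ref{L_Tail},
Proposition~\ref{P_Contr}, and Lemma~\ref{L_Int}.
\end{proof}

The example in the introduction now follows as in~\cite{HP}.

\begin{Cor}
We have $C([0,1])^{\fr \infty} \cong \Zh^{\fr \infty}$.
\end{Cor}

\begin{proof}
Call these algebras $G$ and~$H$. Both $C([0,1])$ and $\Zh$ satisfy the
hypotheses on $A$ in Theorem~\ref{T_Main}, and both have $\At < 1$. So
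there are trace preserving isomorphisms $C([0,1]) \fr H \cong H$ and
$\Zh \fr G \cong G$. Taking infinite free powers gives $G \fr H \cong H$
and $H \fr G \cong G$.
\end{proof}

\section{An example and an open question}\label{S_Open}

Robert's theorem \cite[Theorem~1.0.1]{RbN} requires each complex in the
direct system to have trivial~$K_1$. Theorem~\ref{T_Main}, like its
statement in~\cite{HP}, requires this only of the limit, and that is all
Lemma~\ref{L_Edge} uses. The two conditions are different.

\begin{exa}
Let $X$ be the continuum of Case and Chamberlin~\cite{CC}. It is one
dimensional and has the \v{C}ech cohomology of a point, but it is not
tree-like. Since $X$ is an inverse limit of finite graphs, $C(X)$ is a
direct limit of one dimensional NCCW complexes, with
$K_0(C(X)) = \Z \cdot [1]$ and $K_1(C(X)) = 0$. So Theorem~\ref{T_Main}
applies to it.

Suppose that $C(X)$ were a direct limit of complexes with trivial $K_1$,
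which we may take to be unital. It would then also be the limit of their
abelianizations. The abelianization of the algebra $L$
in~(\ref{Eq_NCCW}) is $C(\Gamma)$, for the finite graph $\Gamma$ whose
vertices and edges are the one dimensional summands of $E$ and~$F$. Both
$K_1(L)$ and $K_1(C(\Gamma))$ are cokernels of
$(\beta_1)_* - (\beta_0)_*$, and the first maps onto the second. So the
graphs would be forests, and $X$ would be tree-like.
\end{exa}

Our treatment of higher dimensional spaces depends on having small
projections. Without them, absorption is known through classification; for
instance, it follows from~\cite{ELN} that $C([0,1])^{\fr \infty}$ absorbs
$C([0,1]^2)$.

\begin{qst}
Does Proposition~\ref{P_Contr} hold for every regular pair, with no density
assumption? If so, is there a direct proof, even for $X = [0,1]^2$?
\end{qst}

\begin{thebibliography}{99}

\bibitem{AELZ}
Q.~An, G.~A. Elliott, Z.~Liu, and Y.~Zhang,
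\emph{Stable homotopy, 1-dimensional NCCW complexes, and Property~(H)},
arXiv:1906.08414.

\bibitem{Av}
D.~Avitzour, \emph{Free products of C*-algebras},
Trans. Amer. Math. Soc. \textbf{271} (1982), 423--435.

\bibitem{BV}
H.~Bercovici and D.~Voiculescu,
\emph{Regularity questions for free convolution},
Oper. Theory Adv. Appl. \textbf{104}, Birkh\"auser, Basel, 1998, 37--47.

\bibitem{Br}
L.~G. Brown,
\emph{Stable isomorphism of hereditary subalgebras of C*-algebras},
Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem{CGSTW}
J.~R. Carri\'on, J.~Gabe, C.~Schafhauser, A.~Tikuisis, and S.~White,
\emph{Classifying *-homomorphisms I: Unital simple nuclear C*-algebras},
arXiv:2307.06480.

\bibitem{CC}
J.~H. Case and R.~E. Chamberlin,
\emph{Characterizations of tree-like continua},
Pacific J. Math. \textbf{10} (1960), 73--84.

\bibitem{CE}
A.~Ciuperca and G.~A. Elliott,
\emph{A remark on invariants for C*-algebras of stable rank one},
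Int. Math. Res. Not. (2008), Art. ID rnm158.

\bibitem{CHS}
J.~Curda, S.~Hua, and R.~Slutsky,
\emph{C*-algebras constructed using acyclic groups}, arXiv:2611.21817.

\bibitem{Dd}
M.~Dadarlat,
\emph{Approximately unitarily equivalent morphisms and inductive limit
C*-algebras}, K-Theory \textbf{9} (1995), 117--137.

\bibitem{DR}
K.~Dykema and F.~R\u{a}dulescu,
\emph{Compressions of free products of von Neumann algebras},
Math. Ann. \textbf{316} (2000), 61--82.

\bibitem{ELN}
G.~A. Elliott, C.~G. Li, and Z.~Niu,
\emph{Classification of reduced free products of nuclear C*-algebras},
arXiv:2610.36459.

\bibitem{GL}
G.~Gong and H.~Lin,
\emph{Classification of homomorphisms from $C(X)$ to simple C*-algebras of
real rank zero}, Acta Math. Sin. (Engl. Ser.) \textbf{16} (2000), 181--206.

\bibitem{HP}
I.~Hirshberg and N.~C. Phillips,
\emph{An isomorphism theorem for infinite reduced free products},
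arXiv:2602.10220, version of 11 June 2026.

\bibitem{Mt}
H.~Matui,
\emph{Classification of homomorphisms into simple $\Zh$-stable
C*-algebras}, J. Funct. Anal. \textbf{260} (2011), 797--831.

\bibitem{Rf}
M.~A. Rieffel,
\emph{Dimension and stable rank in the K-theory of C*-algebras},
Proc. London Math. Soc. (3) \textbf{46} (1983), 301--333.

\bibitem{RbN}
L.~Robert,
\emph{Classification of inductive limits of 1-dimensional NCCW complexes},
Adv. Math. \textbf{231} (2012), 2802--2836.

\bibitem{RbS}
L.~Robert, \emph{Selfless C*-algebras},
Adv. Math. \textbf{478} (2025), 110409.

\bibitem{Rr}
M.~R{\o}rdam,
\emph{On the structure of simple C*-algebras tensored with a
UHF-algebra, II}, J. Funct. Anal. \textbf{107} (1992), 255--269.

\bibitem{RrB}
M.~R{\o}rdam, \emph{Classification of nuclear, simple C*-algebras},
Encyclopaedia Math. Sci. \textbf{126}, Springer, Berlin, 2002, 1--145.

\bibitem{Sh}
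D.~Shlyakhtenko, \emph{On the isomorphism of semicircular algebras},
arXiv:2610.19590.

\bibitem{Sz}
G.~Szab\'o, \emph{The uniqueness theorem for Kasparov theory},
preprint, 2026.

\end{thebibliography}

\end{document}
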